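\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ricci}{Ricci}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[An elliptic proof of Carron's theorem]{An elliptic proof of Carron's theorem on the Riesz transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Carron's theorem on the $L^p$-boundedness of the Riesz transform under quadratic decay of the Ricci curvature, for the whole range of exponents. No heat kernel estimate is needed. The cases $p>2$ and $p<2$ both follow from a maximum principle for harmonic extensions to $M\times\R$.
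\end{abstract}
\maketitle

\section{Introduction}
On a complete connected Riemannian manifold $(M^n,g)$ of infinite volume, the non-negative Laplacian $\Delta$ is injective on $L^2$ and satisfies $\|d\varphi\|_2=\|\sqrt\Delta\,\varphi\|_2$. The Riesz transform
$$\cR=d\Delta^{-\frac12}\colon L^2(M)\to L^2(T^*M)$$
is therefore an isometric embedding, and R.~Strichartz \cite{Str} asked for which $p$ it is bounded on $L^p$. Two answers are classical.

\begin{thm}[D.~Bakry \cite{Bak}]
If $\ricci\ge0$, then $\cR$ is bounded on $L^p$ for $1<p<\infty$.
\end{thm}

\begin{thm}[T.~Coulhon and X.~T.~Duong \cite{CD}]\label{thm:CD}
If $M$ is doubling and its heat kernel satisfies $h_t(x,x)\le C/\vol B(x,\sqrt t)$, then $\cR$ is bounded on $L^p$ for $1<p\le2$.
\end{thm}

R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li \cite{CJLL} have recently removed both hypotheses from Theorem~\ref{thm:CD}. For $p>2$ the geometry matters: on the connected sum of two copies of $\R^n$, $n\ge3$, the exact range is $1<p<n$ \cite{CCH}.

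G.~Carron extended the positive part of this last result to a large class of manifolds. Fix $o\in M$ and put $r(x)=d(o,x)$ and $V(R)=\vol B(o,R)$. His conditions are the following.
\begin{itemize}
\item Quadratic decay of the curvature:
\begin{equation}\tag{QD}\ricci\ge-\kappa^2r^{-2}g.\end{equation}
\item Volume comparison: whenever $r(x)=R\ge1$,
\begin{equation}\tag{VC}V(R)\le C\vol B(x,R/2).\end{equation}
\item Relative connectedness to an end (RCE): for some $\theta\in(0,1)$, every $x$ with $r(x)=R\ge1$ is joined, by a path of length at most $R/\theta$ avoiding $B(o,\theta R)$, to the origin of a geodesic ray avoiding $B(o,R)$.
\item Reverse doubling:\footnote{The ratio $R/s$ is misprinted as its inverse in the statement of Theorem A in the arXiv text of \cite{Car}. The form given here is the one used in Sections 2 to 4 there.} for some $c>0$ and all $R\ge s\ge1$,
\begin{equation}\tag{RD${}_\nu$}V(R)\ge c\,(R/s)^\nu\,V(s).\end{equation}
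\end{itemize}
Our purpose is to give a simple proof of his main result.

\begin{theo}[{\cite[Theorem A]{Car}}]\label{thm:main}
If a complete Riemannian manifold satisfies (QD), (VC), (RCE) and (RD${}_\nu$) with $\nu>2$, then its Riesz transform is bounded on $L^p$ whenever $1<p<\nu$.
\end{theo}

The original proof first obtains Gaussian heat kernel bounds from \cite{GS,Min}, which settles the case $p<2$ by Theorem~\ref{thm:CD}. It then estimates the kernel of $\cR$ with the Li--Yau inequality and cuts it into three pieces, one of which requires the local theory of \cite{ACDH}. R.~Jiang \cite{Jia} gave a second proof, which also starts from the Gaussian bounds and combines \cite{CJKS} with a new version of the criterion of \cite{ACDH}. Very recently D.~He \cite{He2} proved that $\|d\varphi\|_p\le C(\|\sqrt\Delta\,\varphi\|_p+\|\varphi/\rho\|_p)$ on every complete manifold, where $\rho$ is a curvature scale; under (QD) one may take $\rho=1+r$. His argument passes through a local singular integral theorem, a reverse Riesz inequality and the Hodge projector. To reach Theorem~\ref{thm:main} from there, one must still bound $\rho^{-1}\Delta^{-1/2}$ on $L^p$.

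The proof below uses none of these results and estimates no kernel. It rests on two observations.
\begin{itemize}
\item If $f$ vanishes on an open set $\Omega$, the Poisson extension of $\Delta^{-1/2}f$ reflects to a harmonic function on the whole cylinder $\Omega\times\R$. The same holds for $\cR^*\omega$ if the $1$-form $\omega$ vanishes on $\Omega$.
\item If $W$ is harmonic on $\Omega\times\R$ and $\sup_t|W(\cdot,t)|$ is locally bounded, then this supremum is subharmonic on $\Omega$. The maximum principle then carries estimates from balls far from $o$, where the curvature is controlled, to all balls.
\end{itemize}
They give reverse H\"older inequalities for two $L^2$-bounded sublinear operators which dominate $\cR$ and $\cR^*$. One real-variable lemma then yields both halves of the range. Besides textbook facts, we take for granted only the local estimates (\ref{BG})--(\ref{CY}) under a lower Ricci bound, and the $L^2$ maximal inequality (\ref{max}) for the Poisson semigroup.

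Several ingredients are borrowed. Lemma~\ref{lem:D} is due to A.~Grigor'yan and L.~Saloff-Coste \cite{GS}. Hardy inequalities such as Lemma~\ref{lem:H} are in \cite{Min,DR,He1}. The real-variable Lemma~\ref{lem:shen} is Z.~Shen's \cite{She} (see also \cite{CP,ACDH}), and we prove it by the stopping time method of E.~Acerbi and G.~Mingione \cite{AM}. Full proofs of these three lemmas are included. Reverse H\"older inequalities for harmonic functions on $M$ itself were applied to Riesz transforms in \cite{She,AC,Car,Jia}, and a zero order term accompanies the gradient in \cite{Jia,He2}, as it does here. Even reflection is a standard device for $\sqrt\Delta$, see \cite{CS}. The Poisson semigroup is also the main tool of \cite{Bak} and of the recent paper \cite{CDLY}, under other hypotheses.

\smallskip
We use the following notation. Functions and forms are real. If $B=B(x,s)$, then $kB=B(x,ks)$. The mean of $\varphi$ over $E$ is $\varphi_E$, and
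$$[\varphi]_{q,E}=\Big(\frac1{\vol E}\int_E|\varphi|^q\Big)^{1/q},\qquad[\varphi]_E=[\varphi]_{2,E}.$$
Constants $C$ depend on the manifold and the exponents, but never on the balls or functions involved.

Section 2 contains the geometric preliminaries. The two observations above are developed in Section 3, and Theorem~\ref{thm:main} is proved in Section 4. We close with some remarks.

\section{Geometry of manifolds with quadratic curvature decay}
From now on $M$ satisfies the hypotheses of Theorem~\ref{thm:main}; in particular its volume is infinite. We put
$$\rho=1+r.$$
By (QD) and the compactness of $\overline{B(o,1)}$, we have $\ricci\ge-K\rho^{-2}g$ for some $K\ge0$.

\subsection{Remote balls}
We call $B=B(x,s)$ \emph{remote} if $s\le\rho(x)/8$. The Ricci curvatures of $7B$ and of $7B\times\R$ are then at least $-Ks^{-2}$. Hence three classical estimates hold on remote balls, with $C=C(n,K)$. The first is the Bishop--Gromov inequality
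\begin{equation}\label{BG}\vol(4B)\le C\vol B.\end{equation}
The second is Buser's Poincar\'e inequality (\cite{Bus}, \cite[\S5.6]{SC}):
\begin{equation}\label{P}[\varphi-\varphi_B]_B\le Cs\,[d\varphi]_B,\qquad\varphi\in W^{1,2}(B).\end{equation}
Third, if $W$ is harmonic on $Q=B\times(t-s,t+s)\subset M\times\R$, then
\begin{equation}\label{CY}|W(x,t)|+s\,|dW(x,t)|\le C\,[W]_Q.\end{equation}
Indeed, the ball of $M\times\R$ with center $(x,t)$ and radius $s$ lies in $Q$ and has comparable volume. The Li--Schoen mean value inequality \cite[Theorem 1.2]{LS} gives $|W|\le C[W]_Q$ on the ball of half that radius. The Cheng--Yau estimate \cite{CY} bounds $s|dW(x,t)|$ by a constant times the supremum of $|W|$ on this smaller ball.

\subsection{The doubling condition}
\begin{lem}\label{lem:D}
Every ball satisfies $\vol(2B)\le C\vol B$.
\end{lem}
\begin{proof}
Let $r(x)=R\ge1$, and let $y$ be the point at distance $R/8$ from $x$ on a minimizing geodesic to $o$. The balls $B(x,R/8)$ and $B(y,R/16)$ are remote, and $B(x,R/8)\subset B(y,R/4)$. So (VC) and (\ref{BG}) give
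\begin{equation}\label{anch}V(R)\le C\vol B(x,R/8)\le C\vol B(y,R/16)\le C\,V(15R/16).\end{equation}
By iteration, $V(2R)\le CV(R)$ for $R\ge1$.

Remote balls are covered by (\ref{BG}). If $B=B(x,s)$ is not remote, then $2B\subset B(o,10s)$, and it suffices to show that $V(10s)\le C\vol B$. When $s\ge2\rho(x)$, this holds because $B\supset B(o,s/2)$. When $\rho(x)/8<s<2\rho(x)$, it follows from the first inequality in (\ref{anch}) if $r(x)\ge1$, and from compactness if $r(x)<1$.
\end{proof}

Consequently, two balls with radii comparable to $s$ and centers at distance $O(s)$ have comparable volumes.

\subsection{The Hardy inequality}
\begin{lem}\label{lem:H}
For every $\varphi$ in the domain of $\sqrt\Delta$, we have $\|\varphi/\rho\|_2\le C\|d\varphi\|_2$.
\end{lem}
\begin{proof}
By density we may assume $\varphi\in\cC_0^\infty(M)$. For $k\ge0$ let $A_k=\{2^k\le\rho<2^{k+1}\}$, and fix $x\in A_k$.

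If $R=r(x)\ge1$, follow the path and then the ray given by (RCE). After a length $\ell$, the distance to $o$ is at least $\max(\theta R,\ell-3R/\theta)$. If $r(x)<1$, first move to the unit sphere along a path of length at most $2$. In both cases we obtain a unit speed curve $\sigma\colon[2^k,\infty)\to M$ starting at $x$, with
$$at\le\rho(\sigma(t))\le2t,$$
where $a\in(0,1)$ depends only on $\theta$.

Put $\varepsilon=a/24$ and $D_t=B(\sigma(t),\varepsilon t)$. Let $e_j$ be the $L^2$ norm of $d\varphi$ on $A_j'=\{a2^{j-1}\le\rho\le2^{j+3}\}$. For $2^j\le t\le2^{j+1}$, the ball $3D_t$ is remote, lies in $A'_j$, and contains $D_{t'}$ when $t\le t'\le(1+\varepsilon)t$. All these balls have volume comparable to $V(2^j)$, so (\ref{P}) on $3D_t$ gives
$$|\varphi_{D_t}-\varphi_{D_{t'}}|\le C\,2^jV(2^j)^{-1/2}e_j.$$
A bounded number of such steps leads from $t=2^j$ to $t=2^{j+1}$, and $\varphi_{D_t}=0$ for large $t$. Hence the initial ball $D=B(x,\varepsilon2^k)$ satisfies
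$$|\varphi_D|\le C\sum_{j\ge k}2^jV(2^j)^{-1/2}e_j.$$
Using (\ref{P}) on $D$ and then (RD${}_\nu$), we get
$$2^{-k}\|\varphi\|_{L^2(D)}\le Ce_k+C\,2^{-k}V(2^k)^{1/2}|\varphi_D|\le C\sum_{j\ge k}2^{-(j-k)(\frac\nu2-1)}e_j.$$
By doubling, a bounded number of such balls $D$ cover $A_k$, so the same bound holds for $\|\varphi/\rho\|_{L^2(A_k)}$. Since $\nu>2$, Young's inequality for sequences and the bounded overlap of the $A'_j$ give $\|\varphi/\rho\|_2^2\le C\sum_je_j^2\le C\|d\varphi\|_2^2$.
\end{proof}

\section{Estimates on harmonic extensions}
\subsection{A maximum principle}
For a function $W$ on a cylinder $\Omega\times\R$, we write
$$W^\sharp(x)=\sup_{t\in\R}|W(x,t)|.$$
The point of the next lemma is that the ball need not be remote.

\begin{lem}\label{lem:mp}
Let $B=B(x,s)$ be any ball, and let $W$ be harmonic on $B\times\R$ with $W^\sharp\in L^2(B)$. Then
$$W^\sharp(x)+\min(s,\rho(x))\,|dW(x,0)|\le C\,[W^\sharp]_B.$$
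\end{lem}
\begin{proof}
For every remote ball $B(y,b)\subset B$, the estimate (\ref{CY}) gives
\begin{equation}\label{rem}W^\sharp(y)+b\,\sup_t|dW(y,t)|\le C\,[W^\sharp]_{B(y,b)}.\end{equation}
If $s\le8\rho(x)$, take $y=x$ and $b=s/64$, and conclude by doubling.

Assume now $s>8\rho(x)$. By (\ref{rem}), $W^\sharp$ is finite and locally Lipschitz on $B$. Viewed as a function on $B\times\R$, it is the supremum of the harmonic functions $(y,t)\mapsto\pm W(y,t+\tau)$, $\tau\in\R$, so it is subharmonic. As it does not depend on $t$, it is subharmonic on $B$.

If $d(x,y)=s/2$, then $\rho(y)\ge3s/8$, so $B(y,s/64)$ is remote. By (\ref{rem}) and doubling, $W^\sharp(y)\le C[W^\sharp]_B$. The maximum principle extends this bound to all of $\frac12B$. It remains to apply (\ref{rem}) to the ball $B(x,\rho(x)/8)\subset\frac12B$.
\end{proof}

\subsection{Reflection of Poisson extensions}
The Poisson semigroup $P_t=e^{-t\sqrt\Delta}$ is self-adjoint, preserves positivity and contracts every $L^p$. By the maximal theorem for such semigroups \cite[Chapter III]{Ste}, the function $f^*=\sup_{t>0}|P_tf|$ satisfies
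\begin{equation}\label{max}\|f^*\|_2\le C\|f\|_2.\end{equation}
Also $|f|\le f^*$ almost everywhere, and $P_tf\to0$ in $L^2$ as $t\to\infty$.

Let $f\in L^2(M)$. The functions $u_N=\int_0^NP_\tau f\,d\tau$ satisfy $\sqrt\Delta\,u_N=f-P_Nf$, so $du_N\to\cR f$ in $L^2$. By Lemma~\ref{lem:H}, $u_N/\rho$ converges in $L^2$ as well. Thus $u=\int_0^\infty P_\tau f\,d\tau$ is well defined, and
$$du=\cR f,\qquad\|u/\rho\|_2\le C\|f\|_2.$$
For $f\in L^2(M)$ and $\omega\in L^2(T^*M)$, we define two functions on $M\times\R$:
$$U(\cdot,t)=\int_{|t|}^\infty P_\tau f\,d\tau,\qquad G(\cdot,t)=P_{|t|}\cR^*\omega.$$
We have $U^\sharp\le\int_0^\infty P_\tau|f|\,d\tau$, so the preceding bound, applied to $|f|$, gives
\begin{equation}\label{U}\|U^\sharp/\rho\|_2\le C\|f\|_2.\end{equation}

\begin{lem}\label{lem:refl}
Let $\Omega\subset M$ be open. If $f$ vanishes on $\Omega$, then $U$ is harmonic on $\Omega\times\R$. If $\omega$ vanishes on $\Omega$, then $G$ is harmonic on $\Omega\times\R$.
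\end{lem}
\begin{proof}
Let $W$ be $U$ or $G$. It is even and continuous in $t$, with values in $L^2_{\rm loc}(M)$. For $\varphi\in\cC^\infty_0(\Omega)$ put $w_\varphi(t)=\int_MW(\cdot,t)\varphi$. For $t\ge0$ we have, respectively,
$$w_\varphi(t)=\int_t^\infty\langle f,P_\tau\varphi\rangle\,d\tau,\qquad w_\varphi(t)=\langle\cR^*\omega,P_t\varphi\rangle.$$
Since $\partial_t^2P_t\varphi=P_t\Delta\varphi$, and $\partial_tP_t\varphi\to0$ as $t\to\infty$, both satisfy $w_\varphi''=w_{\Delta\varphi}$ on $[0,\infty)$. Their right derivatives at $0$ are
$$-\langle f,\varphi\rangle=0,\qquad-\langle\cR^*\omega,\sqrt\Delta\,\varphi\rangle=-\langle\omega,d\varphi\rangle=0.$$
So $w_\varphi$ is $\cC^2$ and $w_\varphi''=w_{\Delta\varphi}$ on all of $\R$. Hence $(\Delta-\partial_t^2)W=0$ on $\Omega\times\R$ in the sense of distributions, and Weyl's lemma applies.
\end{proof}

On $\Omega\times\R$ we always use the smooth representatives. By continuity in $t$, they agree with the original functions almost everywhere on each slice $\Omega\times\{t\}$.

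\subsection{Application to the Riesz transform and its adjoint}
We introduce the sublinear operators
$$Tf=|\cR f|+f^*+\frac{U^\sharp}\rho,\qquad S\omega=\sup_{t>0}|P_t\cR^*\omega|.$$
They dominate $|\cR f|$ and $|\cR^*\omega|$, and they are bounded on $L^2$ by (\ref{max}) and (\ref{U}).

\begin{prop}\label{prop:key}
Let $B$ be any ball, of radius $s$. If $f$ and $\omega$ vanish on $2B$, then almost everywhere on $B$
$$Tf\le C\Big(1+\frac s\rho\Big)[Tf]_{2B},\qquad S\omega\le C\,[S\omega]_{2B}.$$
\end{prop}
\begin{proof}
Let $x\in B$ and $D=B(x,s)\subset2B$. By doubling, it suffices to prove the estimates at $x$ with $D$ in place of $2B$. The functions $G$, $\partial_tU$ and $U$ are harmonic on $2B\times\R$, and there $G^\sharp=S\omega$, $(\partial_tU)^\sharp=f^*$ and $U(\cdot,0)=u$. Applying Lemma~\ref{lem:mp} to each of them gives
\begin{gather*}
S\omega(x)\le C[S\omega]_D,\qquad f^*(x)\le C[f^*]_D,\\
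U^\sharp(x)+\min(s,\rho(x))\,|du(x)|\le C[U^\sharp]_D\le C(\rho(x)+s)[Tf]_D.
\end{gather*}
After dividing the last line by $\rho(x)$, we have all the required bounds, except the one for $|\cR f(x)|=|du(x)|$ when $s\le\rho(x)/8$.

In that case $D$ is remote. On $D\times(-s,s)$ we have $|U-u|\le sf^*$, by the definition of $U$. We apply (\ref{CY}) to $U-u_D$, and then (\ref{P}):
\[|du(x)|\le\frac Cs\,[u-u_D]_D+C[f^*]_D\le C[du]_D+C[f^*]_D\le C[Tf]_D.\qedhere\]
\end{proof}

\section{Boundedness of the Riesz transform}
\subsection{From reverse H\"older inequalities to $L^p$ bounds}
The following form of Shen's lemma uses only that $M$ is doubling and has infinite volume.

\begin{lem}\label{lem:shen}
Let $2<p<q<\infty$. Let $L$ map square integrable functions, or $1$-forms, to non-negative functions, with $|Lf-Lh|\le L(f-h)$ and $\|Lf\|_2\le C\|f\|_2$. Assume that for every ball $B$,
\begin{equation}\label{RH}[Lf]_{q,B}\le C\,[Lf]_{2B}\quad\text{whenever $f$ vanishes on $2B$}.\end{equation}
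Then $\|Lf\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$.
\end{lem}
\begin{proof}
Put $F=Lf$ and $H=\max(F,\Lambda^{\frac q2-1}|f|)\in L^2$. The number $\Lambda\ge1$ will be fixed at the end, and until then the constants do not depend on it.

Let $\lambda>0$. For almost every $x$ with $F(x)>\Lambda\lambda$, the average $[H]_{B(x,s)}$ exceeds $\lambda$ for small $s$ and tends to $0$ as $s\to\infty$. So $x$ is the center of a ball $B$ with
\begin{equation}\label{stop}[H]_{10B}\le\lambda<[H]_B.\end{equation}
Write $f_1=f\mathbf 1_{10B}$ and $f_2=f-f_1$. The $L^2$ bound, doubling and (\ref{RH}) give
\begin{gather*}
\|Lf_1\|_2^2\le C\Lambda^{2-q}\lambda^2\vol B,\\
[Lf_2]_{q,5B}\le C\big([F]_{10B}+[Lf_1]_{10B}\big)\le C\lambda.
\end{gather*}
Since $F\le2\max(Lf_1,Lf_2)$, on the set $\{F>\Lambda\lambda\}$ we have
$$F^2\le(2Lf_1)^2+(\Lambda\lambda)^{2-q}(2Lf_2)^q.$$
Therefore
$$\int_{5B\cap\{F>\Lambda\lambda\}}F^2\le C\Lambda^{2-q}\lambda^2\vol B\le C\Lambda^{2-q}\int_{B\cap\{H>\lambda/2\}}H^2,$$
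where the last step uses the second inequality in (\ref{stop}).

All these balls have volume at most $\lambda^{-2}\|H\|_2^2$, so those centered in a given bounded set have bounded radii. By Vitali's lemma, there is a countable disjoint family of them whose dilates $5B$ cover all their centers. Summing over this family and letting the bounded set increase to $M$, we find
$$\int_{\{F>\Lambda\lambda\}}F^2\le C\Lambda^{2-q}\int_{\{H>\lambda/2\}}H^2.$$
Multiply by $\lambda^{p-3}$ and integrate over $0<\lambda<N$. The finite quantity $J_N=\int_MF^2\min(F,N)^{p-2}$ then satisfies
$$\Lambda^{2-p}J_N\le C\Lambda^{2-q}\int_MH^2\min(H,N)^{p-2}\le C\Lambda^{2-q}\Big(J_N+\Lambda^{p(\frac q2-1)}\|f\|_p^p\Big).$$
As $p<q$, we can fix $\Lambda$ with $C\Lambda^{p-q}\le\frac12$, absorb $J_N$, and let $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The case $p=2$ is the isometry property.

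\smallskip
\noindent\emph{The range $1<p<2$.} By Proposition~\ref{prop:key}, $S$ satisfies (\ref{RH}) for every $q$. Lemma~\ref{lem:shen} shows that $S$, and hence $\cR^*$, is bounded on $L^{p/(p-1)}$. By duality, $\cR$ is bounded on $L^p$.

\smallskip
\noindent\emph{The range $2<p<\nu$.} Fix $q\in(p,\nu)$. We claim that every ball $B$ of radius $s$ satisfies
\begin{equation}\label{weight}[s/\rho]_{q,B}\le C.\end{equation}
This is clear if $\rho\ge s$ on $B$. Otherwise $B(o,s)\subset3B$, so $V(s)\le C\vol B$. For $\lambda\ge1$, the set $\{s/\rho>\lambda\}$ lies in $B(o,s/\lambda)$, and is empty unless $s/\lambda>1$. By (RD${}_\nu$), its volume is at most $C\lambda^{-\nu}\vol B$. Since $q<\nu$, this proves (\ref{weight}).

Proposition~\ref{prop:key} and (\ref{weight}) show that $T$ satisfies (\ref{RH}). By Lemma~\ref{lem:shen}, $\|\cR f\|_p\le\|Tf\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$.\qed

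\section{Some remarks}
\subsection{The role of the hypotheses}
The condition (RCE) enters only through Lemma~\ref{lem:H}, so it may be replaced in Theorem~\ref{thm:main} by that $L^2$ Hardy inequality. The $L^p$ bound for $\rho^{-1}\Delta^{-1/2}$, $2<p<\nu$, is obtained along the way, because $T$ dominates this operator too. The argument for $p<2$ uses only (QD), (VC) and the infinite volume of $M$.

\subsection{The exponent $\nu$}
The restriction $p<\nu$ comes from (\ref{weight}) alone. The connected sum of two Euclidean spaces shows that it cannot be removed. For manifolds with one end, \cite[Theorem D]{Car} obtains a larger range from H\"older estimates on harmonic functions; we have not treated that refinement here.

\end{document}
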